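\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\title{Rank one perturbations and the quaternionic Monge--Amp\`ere measure.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newcommand{\RR}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\Sym}{\mathcal S}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\renewcommand{\qedsymbol}{Q.E.D.}
\swapnumbers
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\begin{document}
\maketitle

\begin{abstract}
We give a short self-contained proof of Alesker's theorem that the
quaternionic Monge--Amp\`ere operator extends to continuous
plurisubharmonic functions and is weakly continuous under locally uniform
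convergence. The minimum principle is obtained as well. A rank count for
real matrices replaces the non-commutative linear algebra of the original
proof and the calculus of positive forms used in later ones.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction.}

The purpose of this note is to show that the basic convergence theorem of
quaternionic pluripotential theory needs almost no quaternionic algebra.

Let $\Omega\subset\HH^n$ be open. A continuous function
$f:\Omega\to\RR$ is called \emph{plurisubharmonic} (psh) if it is
subharmonic on every right quaternionic line $q+x\HH$. For a $C^2$
function we write
$\partial^2f=\bigl(\frac{\partial^2f}{\partial\bar q_i\partial q_j}\bigr)$
for the quaternionic Hessian and $\det(\partial^2f)$ for its Moore
determinant; both are defined in the text. Weak convergence of measures
means convergence on all continuous compactly supported functions.

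The following is the main result of Alesker's paper \cite{A}, where it
appears as Theorems 2.1.10 and 2.1.11. Its real and complex predecessors go
back to Aleksandrov \cite{Al} and to Chern, Levine and Nirenberg \cite{CLN}.

\medskip\noindent
{\bf Theorem \ref{main}.} {\itshape To every continuous psh function $f$ on
$\Omega$ one can assign a non-negative Radon measure $\mu_f$ on $\Omega$ so
that:

(i) $\mu_f=\det(\partial^2f)\,dq$ if $f\in C^2(\Omega)$;

(ii) if continuous psh functions $f_N$ converge to $f$ uniformly on compact
sets, then $f$ is continuous and psh, and $\mu_{f_N}\to\mu_f$ weakly.}
\medskip

In particular $\mu_f$ is the weak limit of $\det(\partial^2f_N)\,dq$ for
any locally uniform approximation of $f$ by psh functions $f_N$ of class
$C^2$. The same method gives Theorem 2.2.1 of \cite{A}, and with it
uniqueness for the Dirichlet problem.

\medskip\noindent
{\bf Theorem \ref{min}.} {\itshape Suppose that $\Omega$ is bounded, that
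$u,v\in C(\bar\Omega)$ are psh in $\Omega$, and that $\mu_u\le\mu_v$. Then
$\min_{\bar\Omega}(u-v)=\min_{\partial\Omega}(u-v)$.}
\medskip

Let us describe the earlier proofs. The argument of \cite{A} uses mixed
discriminants, inequalities for Dieudonn\'e determinants of minors, and an
integration by parts formula derived from the injectivity of the
quaternionic Radon transform. Alesker and Verbitsky \cite{AV} replaced the
determinant by the form $(\partial\partial_Jf)^n$, and Wan and Wang
\cite{WW} by the form $(d_0d_1f)^n$; see also \cite{W}. This makes
integration by parts easy. In exchange, one has to develop cones of positive
forms and identify the top exterior power with the Moore determinant before
the Chern--Levine--Nirenberg argument can begin. These theories also cover
hypercomplex manifolds \cite{AV} and locally bounded functions \cite{WW},
which are not considered here.

The present proof uses no forms, currents, minors or mixed discriminants,
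and no transformation law for the determinant. It rests on one observation.
A rank one change of the real Hessian changes the quaternionic Hessian by an
operator of real rank at most four. The Moore determinant is a polynomial
fourth root of the real determinant, so it is \emph{affine} along such a
change. Now consider all polynomials of the real Hessian which are affine in
rank one directions and non-negative on psh functions. Their gradients are
non-negative and divergence free, and the trace of the gradient is again
such a polynomial, of lower degree. A single induction on the degree
therefore gives the local mass bound and the continuity together.

Several ingredients come from elsewhere. The closest argument is that of
Trudinger and Wang for real $k$-Hessian measures \cite{TW1,TW2}. Integrating
by parts along a segment and descending from degree $k$ to $k-1$ are their
formulas (5.3) and (3.9) in \cite{TW2}, and they deduce ellipticity from
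positivity in (2.2)--(2.4) there. The link between rank one affinity and
divergence structure is classical in the theory of null Lagrangians
\cite{BCO}; for $k$-Hessians the divergence identity is in Reilly \cite{R}.
The quaternionic divergence identity itself is also known: it is implicit in
\cite[Lemma 2.1.7]{A}, and \cite[Lemma 2.4]{XW} proves it by polarization
for the Moore cofactor matrix. The perturbation by $\delta|q|^2$ in the
minimum principle follows Bedford and Taylor \cite{BT}. The contribution of
this note is to derive the divergence structure from the rank count, and to
run the induction in a class of polynomials where no further algebra is
needed.

Section 1 contains the linear algebra and Section 2 the analysis. No result
of the papers above is used in the proofs. We take for granted the real
spectral theorem, Newton's identities, the elementary properties of
subharmonic functions, and the fact that a non-negative distribution is a
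Radon measure.

\section{Linear algebra.}

Put $(e_0,e_1,e_2,e_3)=(1,i,j,k)$. We identify a column $x\in\HH^n$, where
$x_i=\sum_\alpha x_{i\alpha}e_\alpha$, with the vector
$(x_{i\alpha})\in\RR^{4n}$. The Euclidean product is
$\langle x,y\rangle=\re(x^*y)$, where $*$ is the conjugate transpose.

\subsection{The Moore determinant.}

Let $A$ be a hyperhermitian $n\times n$ matrix, that is, $A^*=A$. The
operator $x\mapsto Ax$ on $\RR^{4n}$ is symmetric; denote it by $A^{\RR}$.
We write $A\ge0$ if $x^*Ax\ge 0$ for all $x$, or equivalently if
$A^\RR\ge0$. The eigenspaces of $A^\RR$ are invariant under right
multiplication by quaternions, so their real dimensions are divisible by
four. Hence the spectrum of $A^\RR$ consists of real numbers
$\lambda_1,\dots,\lambda_n$, each taken four times. Set
\begin{equation}\label{moore}
\det A=\lambda_1\cdots\lambda_n .
\end{equation}
The power sums $\sum_i\lambda_i^m=\frac14\tr\bigl((A^\RR)^m\bigr)$ are
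polynomials in the real components of $A$. By Newton's identities, so is
$\det A$. Writing $\det_\RR$ for the ordinary determinant, we have
\begin{equation}\label{fourth}
(\det A)^4={\det}_\RR(A^\RR),\qquad \det I=1 .
\end{equation}
At most one polynomial satisfies (\ref{fourth}), and this is how the
\emph{Moore determinant} is defined in \cite[Subsection 1.1]{A}. Thus
(\ref{moore}) is the Moore determinant.

\begin{lemma}\label{rank}
For every hyperhermitian $A$ and every $\xi\in\HH^n$, the function
$t\mapsto\det(A+t\xi\xi^*)$ is affine on $\RR$.
\end{lemma}

\begin{proof}
The image of $(\xi\xi^*)^\RR$ lies in $\xi\HH$, so its rank is at most four.
Therefore $\det_\RR\bigl(A^\RR+t(\xi\xi^*)^\RR\bigr)$ has degree at most
four in $t$. By (\ref{fourth}) it is the fourth power of the polynomial
$\det(A+t\xi\xi^*)$, which must then have degree at most one.
\end{proof}

\subsection{Admissible polynomials.}

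Let $\Sym$ be the space of real symmetric $4n\times4n$ matrices. It is
spanned by the matrices $\xi\otimes\xi=(\xi_a\xi_b)$ with $\xi\in\RR^{4n}$;
the letters $a,b,c,d$ will index the $4n$ real coordinates. Define a real
linear map $H$ from $\Sym$ to hyperhermitian matrices by
$$H(S)_{ij}=\sum_{\alpha,\beta=0}^3S_{i\alpha,j\beta}\,e_\alpha\bar e_\beta .$$
Clearly $H(\xi\otimes\xi)=\xi\xi^*$ and $H(I)=4I$. Moreover
\begin{equation}\label{line}
x^*H(S)x=\sum_{\alpha=0}^3\langle S(xe_\alpha),xe_\alpha\rangle ,
\qquad x\in\HH^n,
\end{equation}
because both sides are linear in $S$ and equal $|\xi^*x|^2$ when
$S=\xi\otimes\xi$. Put
$$\Gamma=\{S\in\Sym:\ H(S)\ge0\},\qquad P(S)=\det H(S).$$
The set $\Gamma$ is a convex cone containing every $\xi\otimes\xi$.

\begin{definition}
A real polynomial $F$ on $\Sym$ is \emph{admissible} if

(a) $t\mapsto F(S+t\,\xi\otimes\xi)$ is affine for all $S\in\Sym$ and
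$\xi\in\RR^{4n}$;

(b) $F\ge0$ on $\Gamma$.
\end{definition}

By Lemma \ref{rank} and (\ref{moore}), \emph{the polynomial $P$ is
admissible}.

To differentiate $F$, extend it to all real matrices by
$F(X)=F\bigl(\frac12(X+X^t)\bigr)$, and let $F^{ab}$ and $F^{ab,cd}$ be its
first and second partial derivatives with respect to the entries. The
gradient $F'=(F^{ab})$ is a symmetric matrix, and
$F^{ab,cd}=F^{ba,cd}=F^{cd,ab}$.

\begin{lemma}\label{adm}
Let $F$ be admissible. Then:

(i) $F'(S)\ge0$ for $S\in\Gamma$;

(ii) the polynomial $G=\tr F'$ is admissible;

(iii) $\sum_{b,c,d}F^{ab,cd}(S)\,\xi_b\xi_c\xi_d=0$ for all $a$, $S$ and
$\xi$.
\end{lemma}

\begin{proof}
The slope of the affine function in (a) is
$$\langle F'(S)\xi,\xi\rangle=F(S+\xi\otimes\xi)-F(S).$$
If $S\in\Gamma$, this affine function is non-negative for all $t\ge0$, so
its slope is non-negative. This proves (i), and (b) for $G$. Summing the
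displayed formula over an orthonormal basis expresses $G$ as a linear
combination of translates of $F$. Hence $G$ satisfies (a), and (ii) follows.

The second derivative of the affine function in (a) vanishes:
$$\sum_{a,b,c,d} F^{ab,cd}(S)\,\xi_a\xi_b\xi_c\xi_d=0 .$$
Differentiate this identity with respect to one coordinate of $\xi$. The
four resulting sums are equal by the symmetries of $F^{ab,cd}$, which gives
(iii).
\end{proof}

\section{Plurisubharmonic functions.}

\subsection{Main notions.}\label{notions}

We use the operators of \cite{A}:
$$\frac{\partial g}{\partial\bar q_i}=\sum_\alpha e_\alpha
\frac{\partial g}{\partial q_{i\alpha}},\qquad
\frac{\partial g}{\partial q_j}=\sum_\beta
\frac{\partial g}{\partial q_{j\beta}}\,\bar e_\beta .$$
If $f$ is a real $C^2$ function with real Hessian $D^2f$, then
$\partial^2f=H(D^2f)$, and so $\det(\partial^2f)=P(D^2f)$. By (\ref{line}),
the Laplacian of the function $h\mapsto f(q+xh)$ at $h=0\in\HH$ is
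$x^*\partial^2f(q)\,x$. Thus $f$ is psh if and only if $D^2f\in\Gamma$
everywhere.

A continuous function $f$ is psh if and only if
$$f(q)\le\int_{|h|=1}f(q+xh)\,d\sigma(h)$$
whenever $\{q+xh:|h|\le1\}\subset\Omega$, where $\sigma$ is the rotation
invariant probability measure. This inequality is preserved by locally
uniform limits and by convolution with non-negative kernels. Let $f_\eps$
denote the standard mollification of a continuous psh function $f$. For
every open $U\Subset\Omega$ and all small $\eps$, the function $f_\eps$ is
therefore smooth and psh near $\bar U$, and $f_\eps\to f$ uniformly on
$\bar U$.

Both theorems will come from the next formula. Integrals are taken with
respect to Lebesgue measure unless another measure is shown.

\begin{lemma}\label{parts}
Let $F$ be admissible and let $u,v$ be smooth psh functions on an open set
$U$. Put $u_t=(1-t)u+tv$ and $B=\int_0^1F'(D^2u_t)\,dt$. Then $B\ge0$, and
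for every $\psi\in C_0^\infty(U)$
\begin{align}
\int_U\psi\,\bigl(F(D^2v)-F(D^2u)\bigr)
&=-\int_U\langle B\nabla(v-u),\nabla\psi\rangle\label{once}\\
&=\int_U(v-u)\tr(B\,D^2\psi).\label{twice}
\end{align}
\end{lemma}

\begin{proof}
Since $D^2u_t\in\Gamma$, Lemma \ref{adm}(i) gives $B\ge0$. By Lemma
\ref{adm}(iii), for each fixed $S$ and $a$ the constant coefficient operator
$\sum_{b,c,d}F^{ab,cd}(S)\,\partial_b\partial_c\partial_d$ has zero symbol,
so it is zero. Taking for $S$ the value of $D^2u_t$ at a given point, we get
$$\sum_b\partial_b\bigl(F^{ab}(D^2u_t)\bigr)
=\sum_{b,c,d}F^{ab,cd}(D^2u_t)\,\partial_b\partial_c\partial_du_t=0 .$$
Hence the rows of the symmetric matrix $B$ are divergence free. It follows
that
$$F(D^2v)-F(D^2u)=\tr\bigl(B\,D^2(v-u)\bigr)
=\operatorname{div}\bigl(B\nabla(v-u)\bigr),$$
and likewise $\tr(B\,D^2\psi)=\operatorname{div}(B\nabla\psi)$. One
integration by parts gives (\ref{once}), and a second gives (\ref{twice}).
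\end{proof}

\subsection{Weak continuity.}

\begin{proposition}\label{est}
Let $F$ be admissible, $U\subset\HH^n$ open, $\psi\in C_0^\infty(U)$ and
$M>0$. There is a constant $C=C(F,U,\psi,M)$ such that
$$\Bigl|\int_U\psi\,\bigl(F(D^2v)-F(D^2u)\bigr)\Bigr|\le C\sup_U|v-u|$$
for all smooth psh functions $u,v$ on $U$ with $|u|,|v|\le M$.
\end{proposition}

\begin{proof}
We use induction on the degree of $F$. For constant $F$ there is nothing to
prove. Otherwise $G=\tr F'$ is admissible and has smaller degree. Choose
$\gamma\in C_0^\infty(U)$ with $\gamma\ge\|D^2\psi\|$ pointwise, where
$\|\cdot\|$ is the operator norm. Since $B\ge0$, we have
$|\tr(B\,D^2\psi)|\le\gamma\tr B$. By (\ref{twice}), the quantity to be
estimated is at most
$$\sup_U|v-u|\cdot\int_0^1\Bigl(\int_U\gamma\,G(D^2u_t)\Bigr)dt .$$
The induction hypothesis, applied to $G$, $\gamma$ and the pair of functions
$0,u_t$, bounds the inner integral by $G(0)\int_U\gamma+M\,C(G,U,\gamma,M)$.
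\end{proof}

\begin{theorem}\label{main}
To every continuous psh function $f$ on $\Omega$ one can assign a
non-negative Radon measure $\mu_f$ on $\Omega$ so that:

(i) $\mu_f=\det(\partial^2f)\,dq$ if $f\in C^2(\Omega)$;

(ii) if continuous psh functions $f_N$ converge to $f$ uniformly on compact
sets, then $f$ is continuous and psh, and $\mu_{f_N}\to\mu_f$ weakly.
\end{theorem}

\begin{proof}
Given $\psi\in C_0^\infty(\Omega)$, choose an open $U\Subset\Omega$
containing its support. By Proposition \ref{est} with $F=P$ and the Cauchy
criterion, the limit
$$\mu_f(\psi)=\lim_{\eps\to0}\int\psi\,P(D^2f_\eps)$$
exists. It is linear in $\psi$ and non-negative for $\psi\ge0$, so it defines
a non-negative Radon measure. If $f\in C^2$, then $D^2f_\eps\to D^2f$
locally uniformly, which proves (i).

In (ii), the limit $f$ is continuous and psh by Subsection \ref{notions}.
Choose $M$ with $|f_N|,|f|<M$ on $\bar U$ for all $N$. Apply Proposition
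\ref{est} to $(f_N)_\eps$ and $f_\eps$, and let $\eps\to0$. We obtain
$$|\mu_{f_N}(\psi)-\mu_f(\psi)|\le C(P,U,\psi,M)\sup_U|f_N-f|\longrightarrow0 .$$

Finally, convergence of non-negative measures on $C_0^\infty(\Omega)$
implies weak convergence. Indeed, testing with a non-negative cutoff
function bounds their masses on any given compact set, and a continuous
compactly supported function is a uniform limit of smooth functions
supported in one compact set.
\end{proof}

\begin{remark}\label{moll}
The last paragraph also applies to the measures $P(D^2f_\eps)\,dq$. As
$\eps\to0$, their masses on each compact subset of $\Omega$ stay bounded and
they converge weakly to $\mu_f$.
\end{remark}

\subsection{The minimum principle.}

\begin{theorem}\label{min}
Suppose that $\Omega$ is bounded, that $u,v\in C(\bar\Omega)$ are psh in
$\Omega$, and that $\mu_u\le\mu_v$. Then
$\min_{\bar\Omega}(u-v)=\min_{\partial\Omega}(u-v)$.
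\end{theorem}

\begin{proof}
Suppose not. After adding a constant to $u$, we may assume that $v<u$ on
$\partial\Omega$ and $v>u$ at some point of $\Omega$. For small $\delta>0$
the same holds with $w=v+\delta|q|^2$ in place of $v$. Choose an open
$U\Subset\Omega$ containing the compact set $\{w\ge u\}$. Choose also a
smooth non-decreasing function $\chi$ on $\RR$ which vanishes on
$(-\infty,0]$ and is positive on $(0,\infty)$. On $\bar U$ put
$$w^\eps=v_\eps+\delta|q|^2,\qquad \phi^\eps=\chi(w^\eps-u_\eps),\qquad
\phi=\chi(w-u).$$
For small $\eps$ we have $w^\eps<u_\eps$ on $\partial U$, so
$\phi^\eps\in C_0^\infty(U)$. Formula (\ref{once}) for the pair
$u_\eps,w^\eps$ gives
\begin{multline*}
\int_U\phi^\eps\bigl(P(D^2w^\eps)-P(D^2u_\eps)\bigr)\\
=-\int_U\chi'(w^\eps-u_\eps)\,
\bigl\langle B\nabla(w^\eps-u_\eps),\nabla(w^\eps-u_\eps)\bigr\rangle\le0 .
\end{multline*}
Since $\partial^2w^\eps=\partial^2v_\eps+8\delta I$ and
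$\partial^2v_\eps\ge0$, formula (\ref{moore}) shows that
$P(D^2w^\eps)\ge P(D^2v_\eps)+(8\delta)^n$. Therefore
$$\int_U\phi^\eps P(D^2v_\eps)+(8\delta)^n\int_U\phi^\eps
\le\int_U\phi^\eps P(D^2u_\eps).$$
As $\eps\to0$, the functions $\phi^\eps$ converge uniformly on $\bar U$ to
$\phi$, which is continuous, non-negative and compactly supported in $U$. By
Remark \ref{moll} and the hypothesis,
$$\int_U\phi\,d\mu_v+(8\delta)^n\int_U\phi
\le\int_U\phi\,d\mu_u\le\int_U\phi\,d\mu_v<\infty .$$
This is impossible, because $\phi>0$ on the non-empty open set $\{w>u\}$.
\end{proof}

\end{document}
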